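\documentclass[twocolumn,pre]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Exact finite-size scaling of the one-dimensional Ising ferromagnet
at zero temperature under synchronous Glauber dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yi and Kim [arXiv:1107.2489] estimated from simulations that the Ising chain
under zero-temperature synchronous Glauber dynamics has critical exponents
$\beta\approx0$, $\nu\approx1$, and $z\approx2$. We prove both of their
finite-size scaling forms, with exactly these exponents, and compute the slope
of the order parameter at the transition. We also obtain the limit law of the
relaxation time for every flipping probability $0<W_0<1$. Off criticality its
mean does not saturate as was proposed, but grows as
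$0.1025\ldots L^2/[2W_0(1-W_0)]$.
\end{abstract}

\maketitle

Sznajd-Weron~\cite{SW} observed that a synchronously updated Ising ring at zero
temperature changes its final state from ferromagnetic to antiferromagnetic
when the flipping probability $W_0$ passes $1/2$. She called the transition
discontinuous. Yi and Kim~\cite{YK} called it continuous, on the evidence of
data collapses with $\beta\approx0$, $\nu\approx1$, and $z\approx2$. Analytical
work has covered special cases. The value $1/2$ was explained by a balance of
branching and annihilation for three active bonds~\cite{SS}.
Zehmakan~\cite{Z} bounded the relaxation time by $O(L^2)$ at $W_0=1/2$.
Recently, Mu\~noz and Nu\~no~\cite{MN} described the symmetries and sublattice
structure of the model and found the absorption probabilities from a single
defect. Here we treat the quench from a random state, for which we know of no
earlier proof of the transition or of its exponents.

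The model has spins $\sigma_i=\pm1$ on a ring of even length $L$, initially
independent and unbiased. At each step all spins flip independently, with
probability $1$, $W_0$, or $0$ according as the single-flip energy change is
negative, zero, or positive. The order parameter is the density of active bonds,
\begin{equation}
\rho=\frac1{2L}\sum_{i=1}^L(1-\sigma_i\sigma_{i+1}).
\end{equation}
It reaches its final value $\rho_{st}\in\{0,1\}$ at the relaxation time $\tau$.
We write
\begin{gather*}
p=W_0,\qquad q=1-p,\qquad \epsilon=q-p=\tanh K,\\
\lambda=q/p=e^{2K},\qquad \xi=1/|\epsilon| .
\end{gather*}
The positive constants $c,C$ may change from line to line. Unless stated
otherwise, they are uniform in $L$ and in $W_0$ on compact subsets of $(0,1)$.
Times are rounded up to integers.

\medskip\noindent{\bf Theorem 1.} {\em
(a) The change $W_0\to1-W_0$ sends $\av{\rho_{st}}$ to $1-\av{\rho_{st}}$, and
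for $W_0\le1/2$,
\begin{equation}\label{eq:bounds}
\frac{2}{(1+\lambda^{L/2})^2}\le\av{\rho_{st}}\le Ce^{-cL/\xi}.
\end{equation}
(b) At $W_0=1/2+x/L$, $\av{\rho_{st}}$ converges as $L\to\infty$, locally
uniformly in $x$, to a continuous function $f(x)=1-f(-x)$. It has $f'(0)=1/2$,
and for $x\ge0$,
\begin{equation}\label{eq:logistic}
\frac{2}{(1+e^{2x})^2}\le f(-x)\le\frac1{1+e^{2x}} .
\end{equation}}

Part (b) is the scaling form
$\av{\rho_{st}}=L^{-\beta/\nu}f((W_0-W_c)L^{1/\nu})$ of Ref.~\cite{YK}, with
$W_c=1/2$, $\beta=0$, and $\nu=1$. Part (a) holds outside the scaling window as
well. It shows that the disfavored phase is suppressed on a length of exact
order $|W_0-W_c|^{-1}$.

We first rewrite the dynamics. Call a maximal run of active bonds a
{\em domain}. Put a particle on each domain end, that is, on each site with
$\sigma_{i-1}\ne\sigma_{i+1}$. With a prime denoting the next time, let the
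particle at $i$ step to the neighbor $j$ with $\sigma_j\ne\sigma_i'$. For any
neighbors $i,j$ we then have $\sigma_i'=-\sigma_j$ exactly when a particle steps
from $i$ to $j$. Three rules follow.
\begin{itemize}
\item Each particle independently steps outward from its domain with
probability $p$, and inward with probability $q$.
\item Two particles arriving at one site annihilate, and none are created.
\item A bond changes state when exactly one particle crosses it.
\end{itemize}
When two adjacent particles exchange sites, we say that they {\em bounce} and,
unless stated otherwise, regard both as having stayed in place. Particles then
keep their order, and a left end remains a left end. Let $n_t$ be the number of
particles and $N_t$ the number of active bonds at time $t$. Thus $\tau$ is the
first time with $n_t=0$.

As in Ref.~\cite{MN}, split space-time into sublattices $A$ and $B$ by the
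parity of $i+t$, with magnetizations $M_A$ and $M_B$. A particle belongs to the
sublattice of the two spins it separates. The variable
\[
d_i=\sigma_i'-(\sigma_{i-1}+\sigma_{i+1})/2
\]
equals $\sigma_i'$ at a particle and vanishes elsewhere. Hence $M_A'-M_A$ is the
sum of $d_i$ over the particles of $A$. Reversing all spins of $B$ exchanges $p$
with $q$ and $\rho$ with $1-\rho$. This proves the symmetry in (a), and we take
$p\le1/2$ in the estimates below.

For $p\le1/2$ a spin can be updated by copying its left neighbor, its right
neighbor, or the majority of the three spins, with probabilities $p$, $p$, and
$\epsilon$. Given these choices, each $\sigma_i(t)$ is an odd increasing
function of the initial spins. Harris's inequality~\cite{Harris} gives
\begin{equation}\label{eq:harris}
\av{\sigma_i(t)\sigma_j(t)}\ge0 .
\end{equation}
Bonds more than $2t+1$ apart are independent at time $t\ge1$. By Hoeffding's
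inequality for finitely dependent variables~\cite{Hoeffding}, an arc of
$r\le L/2$ bonds therefore satisfies
\begin{equation}\label{eq:arc}
P(\text{over $3r/4$ are active at time $t$})\le Ce^{-cr/t}.
\end{equation}

The bias shrinks domains, but an isolated domain of odd length cannot vanish,
because its ends bounce. The first lemma shows that annihilation still proceeds
at the diffusive rate. A {\em quartet} is the set of ends $x_1<x_2<x_3<x_4$ of
two consecutive domains. Its size is $D=x_3+x_4-x_1-x_2$, which lies between
$x_4-x_1$ and $2(x_4-x_1)$.

\medskip\noindent{\bf Lemma 1.} {\em
Suppose a configuration contains $k$ disjoint quartets of size at most $r$. Then
the number $Z$ of particles annihilated in the next $Cr^2$ steps satisfies
$\av{e^{-Z}}\le e^{-ck}$.}

\smallskip\noindent{\em Proof.}
Let $R$ be a large constant, chosen below. Suppose first that $r\le7R\xi$. In
each quartet pick two particles at even distance, and follow them through
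exchanges instead of bouncing them. Each steps toward the other with probability
at least $p$. The $k$ distances are thus dominated by independent walks with
steps $2,0,-2$ of probabilities $q^2,2pq,p^2$. In $s=r\min(r,\xi)$ steps such a
walk drifts by $O(r)$ and has standard deviation at least $cr$. It hits zero
with probability at least $c$, by the central limit theorem for large $r$ and
because $s\ge r$ for bounded $r$. Each hit forces the annihilation of one of the
chosen pair. So the bound holds already after $s$ steps.

Now let $r>7R\xi$. For one quartet let $\ell_1,\ell_2$ be the domain lengths.
Let $\Lambda_1,\Lambda_2,\Sigma$ be the changes that its attempted steps would
produce in $\ell_1,\ell_2,D$ if there were no bounces. These are random walks;
$\Lambda_j$ has drift $-2\epsilon$ and $\Sigma$ is symmetric. A bounce with an
outside particle can only decrease $\ell_j$ and $D$. A bounce within a domain
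has no effect on $D$. Hence, while the quartet is intact,
\begin{align}
\ell_j'&\le\max(\ell_j+\Delta\Lambda_j,\,1),\label{eq:l}\\
D'&\le\max(D+\Delta\Sigma,\,\ell_1'+\ell_2'+2).\label{eq:D}
\end{align}

Let $h\ge64$, $1\le\theta\le h$, and suppose $D\le h\xi$. We claim that within
$T=3\theta h^2\xi^2$ steps the quartet loses a particle or reaches
$D\le\sqrt h\,\xi$, outside an event of probability $C/\sqrt\theta$ that depends
only on its own attempted steps.

Indeed, $e^{c\epsilon[\Lambda_j(t)+\epsilon t]}$ is a supermartingale. Apply its
maximal inequality from times spaced $\xi^2$ apart, and Hoeffding's inequality
in between. Except with probability $Ch^3e^{-c\sqrt h}$, we obtain
\[
\Lambda_j(t)-\Lambda_j(u)\le\sqrt h\,\xi/4-\epsilon(t-u),\quad u\le t\le T .
\]
By Eq.~(\ref{eq:l}), $\ell_1+\ell_2+2$ is then at most $2h\xi$ throughout, and
at most $\sqrt h\,\xi$ from time $h\xi^2$ on. At that time Eq.~(\ref{eq:D})
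gives $D\le2h\xi+V$, where $V$ is the largest rise of $\Sigma$ so far and
$\av V\le C\sqrt h\,\xi$. Afterwards $\Delta D\le\Delta\Sigma$ until
$D\le\sqrt h\,\xi$. By the reflection principle, $\Sigma$ fails to fall by
$2h\xi+V$ in the remaining time with probability at most $C/\sqrt\theta$. This
proves the claim.

Apply the claim in stages, with $h_i=(r/\xi)^{2^{-i}}$ for as long as $h_i>R$.
Take $\theta=R$ for $i=0$ and $\theta=h_i$ afterwards. The total time is
$O(r^2)$, and the stages end with $D\le R\xi$. Add a last stage of $s=7R\xi^2$
steps. By Kolmogorov's inequality, except with probability $C/R$, none of the
three walks rises by more than $R\xi$ during it. Then $D\le7R\xi$ throughout
this stage, and in particular at some multiple of $s$. The total failure
probability is at most $C/\sqrt R$, and we choose $R$ to make it less than
$1/2$.

Let each quartet read its attempted steps from a separate independent list in
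each stage. The $k$ success events are then independent. Let $\Gamma$ count the
intact quartets with $D\le7R\xi$, summed over the multiples of $s$ up to
$Cr^2$. Let $Z$ be counted up to one further multiple. Each success contributes
to $Z+\Gamma$, so $\av{e^{-c(Z+\Gamma)}}\le e^{-c_1k}$ for some $c_1>0$. The
first case, applied at each multiple of $s$, gives $\av{e^{c\Gamma-Z}}\le1$.
With $c\le1$, the Cauchy--Schwarz inequality yields
$\av{e^{-Z}}\le e^{-c_1k/2}$. \hfill$\square$

\medskip
A configuration with $n\ge4$ particles has at least $n/12$ disjoint quartets of
size at most $24L/n$. By Lemma 1, $n$ falls by a factor $1-c$ within $CL^2/n^2$
steps, except with probability $e^{-cn}$. This also holds for $n=2$, where the
domain length is an absorbed random walk. Fix $h\ge2$ and put
$h_j=h(1-c)^{-j}$. The time spent with $h_j\le n_t<h_{j+1}$ is conditionally
dominated by $CL^2/h_j^2$ times a geometric variable with failure probability
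$e^{-ch_j}$. Its moment generating function at $c_2h^3/L^2$, for small $c_2>0$,
is at most $\exp(Ch^3/h_j^2)$. Multiplying over $j$ gives, from any initial
state,
\begin{equation}\label{eq:tail}
P(n_t\ge h)\le\exp(Ch-ch^3t/L^2).
\end{equation}
In particular $\tau/L^2$ has a uniform exponential tail, and
\begin{equation}\label{eq:density}
\av{n_t}\le \frac{CL}{\sqrt t}\quad(t\le L^2),\qquad
\sum_t\av{n_t}\le CL^2 .
\end{equation}
The second lemma shows that few particles are unlikely to create many active
bonds.

\medskip\noindent{\bf Lemma 2.} {\em From any fixed initial state,}
\[
\av{\lambda^{N_u}}\le\lambda^{N_0}(C+C\epsilon^2u)^{n_0}.
\]

\noindent{\em Proof.}
Let $\phi_u(\ell)$ be the mean of $\lambda^{\ell(u)}$ for the chain
$\ell\to\max(\ell+\Delta\Lambda,1)$ started at $\ell$. It increases with $\ell$.
Since $\lambda^\Lambda$ is a martingale, $\phi_u(\ell)\ge\lambda^\ell$. Coupling
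two starting points gives
\[
\phi_u(\ell+m)\le\lambda^m\phi_u(\ell)\le\phi_u(m)\phi_u(\ell).
\]
Consider the product of $\phi_{u-t}(\ell)$ over the domains at time $t$, defined
as $\lambda^L$ on a fully active ring. Mergers and deaths cannot increase it, so
by Eq.~(\ref{eq:l}) it is a supermartingale. It ends at $\lambda^{N_u}$.
Finally,
\[
\phi_u(\ell)\le\lambda^\ell\av{\max_{t\le u}\lambda^{\Lambda(t)}}
\le C\lambda^\ell(1+\epsilon^2u)
\]
by Doob's $L\log L$ inequality, because
$\av{\lambda^{\Lambda(u)}\ln\lambda^{\Lambda(u)}}=4K\epsilon u$.
\hfill$\square$

\medskip
For early times we compare with the critical point, whose averages we denote by
$\av\cdot_0$. There $A$ and $B$ are independent voter models, and their
particles follow independent fair arrows placed on space-time. Distinct
particles at time $t$ are the ends of disjoint arrow paths from time $0$. For
$t\le L^2$, a given site is the end of such a path with probability at most
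$\pi_t=C/\sqrt{t+1}$, since neighboring paths have coalesced except with
probability of that order. The van den Berg--Kesten inequality~\cite{BK} gives
\begin{equation}\label{eq:bk}
P_0(\text{$k$ given sites are occupied at time $t$})\le\pi_t^k .
\end{equation}

Up to time $t$, the probability of a history relative to the critical point is
\begin{equation}\label{eq:weight}
w_Aw_B\,e^{KY},\qquad w_{A,B}=(\cosh K)^{-\cN_{A,B}} .
\end{equation}
Here $\cN_A$ and $\cN_B$ count the steps taken by the particles of each
sublattice, and $Y=\sum d_i\sigma_i$ is summed over sites and steps. Put
$\cN=\cN_A+\cN_B$. For each bond and step, one of
$(\sigma_{i+1}-\sigma_i')/2$ and $(\sigma_{i+1}'-\sigma_i)/2$ depends on $A$
only and the other on $B$ only. Call them $a$ and $b$, respectively. Expanding
their product gives
\begin{equation}\label{eq:Y}
Y=\tfrac12(I_t-I_0)+2\sum ab,
\end{equation}
where $I_t=\sum_i\sigma_i\sigma_{i+1}=L-2N_t$. If a tilde denotes an independent
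copy of $A$, then in the same way
\begin{equation}\label{eq:Yt}
\tilde Y\equiv\sum(d_i\tilde\sigma_i'+\tilde d_i\sigma_i')
=O_t-O_0+2\sum a\tilde a,
\end{equation}
where $O_t=\sum\sigma_i\tilde\sigma_i$ is the overlap on $A$.

These identities express the coupling as a scalar product. For independent pairs
$(w_1,\mathbf u)$ and $(w_2,\mathbf v)$ of a real weight and a vector,
\begin{equation}\label{eq:pos}
\av{w_1w_2e^{\mathbf u\cdot\mathbf v}}=\sum_{k\ge0}\frac1{k!}
\av{w_1\mathbf u^{\otimes k}}\cdot\av{w_2\mathbf v^{\otimes k}} .
\end{equation}
This is nonnegative when the two pairs have the same law, and it obeys the
Cauchy--Schwarz inequality. The device is borrowed from reflection positivity,
as used for two spin species by Lieb~\cite{Lieb}.

\medskip\noindent{\bf Lemma 3.} {\em
Fix $H\ge1$ and let $t=H\xi^2$. Then $P(N_t>3L/4)\le Ce^{-c\epsilon L}$, with
constants that depend on $H$.}

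\smallskip\noindent{\em Proof.}
For $\epsilon$ bounded away from zero, use Eq.~(\ref{eq:arc}). For $t>L^2$ the
bound is trivial. So assume that $\epsilon$ is small and $t\le L^2$. By
Eqs.~(\ref{eq:weight}) and (\ref{eq:Y}),
\[
\av{e^{-KI_t}}=\av{w_Aw_B\,e^{2K\sum ab-K(I_t+I_0)/2}}_0 .
\]
The exponent is the scalar product of a vector built from $A$ and one built from
$B$. Pairing the $A$ vector with its copy gives
$2K\sum a\tilde a+K(O_t+O_0)=K\tilde Y+2KO_0$. The $B$ vector gives the same in
law, by translation. The Cauchy--Schwarz inequality yields
\begin{align*}
\av{e^{-KI_t}}&\le\av{w_A\tilde w_A\,e^{K\tilde Y+2KO_0}}_0\\
&=(\cosh2K)^{L/2}\av{F(1+\epsilon^2)^{\cC}}_0 ,
\end{align*}
where $\cC$ counts the space-time sites occupied in both copies before time $t$,
and
\[
F=\frac{w_A\tilde w_A\,e^{K\tilde Y+2KO_0}}
{(\cosh2K)^{L/2}(1+\epsilon^2)^{\cC}} .
\]
A singly occupied site contributes $\cosh K$ to the conditional mean of
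$e^{K\tilde Y}$, and a doubly occupied one contributes
$\cosh2K=(1+\epsilon^2)\cosh^2K$. Thus $\av F_0=1$. The same computation with
$4K$, followed by Cauchy--Schwarz, gives
\[
\av{F^2}_0\le\av{e^{16K^2(\cN_A+\tilde\cN_A+L)}}_0^{1/2}.
\]

By Eq.~(\ref{eq:bk}), $\av{e^{\theta n_u}}_0\le\exp[(e^\theta-1)L\pi_u]$ for
$\theta>0$. The same holds with $\pi_u^2$ for doubly occupied sites. Since
$\epsilon^2t$ is bounded, H\"older's inequality over the $t$ time slices gives
\[
\av{F^2}_0\le e^{C\epsilon L},\qquad
\av{e^{\epsilon^2\cC/\gamma}}_0\le e^{C_\gamma\epsilon^2L\ln(1/\epsilon)}
\]
for each $0<\gamma<1/2$. Using H\"older's inequality again,
\[
\av{Fe^{\epsilon^2\cC}}_0\le\av F_0^{1-2\gamma}\av{F^2}_0^\gamma
\av{e^{\epsilon^2\cC/\gamma}}_0^\gamma .
\]
Taking first $\gamma$ and then $\epsilon$ small, we get
$\av{e^{-KI_t}}\le e^{\epsilon L/4}$. As $K\ge\epsilon$, Markov's inequality
gives $P(I_t<-L/2)\le e^{-\epsilon L/4}$. \hfill$\square$

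\medskip\noindent{\em Proof of Theorem 1(a).}
At a particle, $d_i$ takes each sign with probability at least $p$. So
$\lambda^{\pm d_i}$ has conditional mean at least $p\lambda+q/\lambda=1$. The
sublattices are updated independently given the present state. Therefore
\[
(\lambda^{M_A}-\lambda^{-L/2})(\lambda^{-M_B}-\lambda^{-L/2})
\]
is a submartingale. Its initial mean is at least $(1-\lambda^{-L/2})^2$. It ends
at $(\lambda^{L/2}-\lambda^{-L/2})^2$ with probability $\av{\rho_{st}}/2$, and
at zero otherwise. This gives the lower bound for $p<1/2$. At $p=1/2$ symmetry
gives equality.

For the upper bound we may assume $X=\epsilon L\ge1$. Let $t_k=2^k\xi^2$ for
$k\ge k_0$, where $k_0$ is a large constant. Equation~(\ref{eq:tail}) with
$h=\max(X/k^3,2)$ gives $P(n_{t_k}>X/k^3)\le e^{-kX}$. Together with Lemma 3,
this shows that the event
\[
\mathcal G=\{N_{t_{k_0}}\le3L/4,\ n_{t_k}\le X/k^3\text{ for all }k\ge k_0\}
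\]
fails with probability at most $Ce^{-cX}$. By Lemma 2,
$\lambda^{N_{t_k}}\prod_{j=k_0}^{k-1}(C2^j)^{-n_{t_j}}$ is a supermartingale.
On $\mathcal G$ the product is at least $e^{-CX/k_0}$, with $C$ independent of
$k_0$. Hence
\[
P(\rho_{st}=1,\mathcal G)\le\lambda^{-L/4}e^{CX/k_0}\le e^{-X/4}
\]
when $k_0$ is large. \hfill$\square$

\medskip\noindent{\em Proof of Theorem 1(b).}
Run the dynamics to $t=\infty$. Let $S_A,S_B$ be the final spins of the
sublattices and $S=S_AS_B=1-2\rho_{st}$. We first show that at the critical
point
\begin{equation}\label{eq:vector}
(Y/L,\ \cN_A/L^2,\ \cN_B/L^2,\ \tau/L^2,\ S)
\end{equation}
converges in law.

Here $Y$ is a martingale with variance $\av\cN_0$. By Eq.~(\ref{eq:density}),
times before $\delta L^2$ contribute $O(\sqrt\delta)$ to $\av\cN_0/L^2$. So it
suffices to start the sums at time $\delta L^2$ for fixed $\delta>0$. At that
time the spins at finitely many rescaled positions are read off from coalescing
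backward walks, so their joint law converges. By Eq.~(\ref{eq:bk}) the number of
particles is tight, and two particles of one sublattice lie within $\eta L$ with
probability $O(\eta/\delta)$. Thus the rescaled configuration converges in law.

From then on, follow the particles through exchanges. By Donsker's theorem they
converge to two independent finite systems of annihilating Brownian motions.
Each term $d_i\sigma_i$ is the step of a particle times a sign, which changes
only when it passes a particle of the other sublattice. Independent Brownian
paths coincide for zero total time. The sign may therefore be frozen on the
intervals of a fixed time grid, at a mean-square cost in $Y/L$ that vanishes
with the mesh. This proves the convergence.

Let $y$, $v$, $T$ be the limits of $Y/L$, $\cN/L^2$, $\tau/L^2$, and let
$L(W_0-1/2)\to x$, so that $KL\to-2x$. On $\{\cN\le HL^2\}$ the weight
(\ref{eq:weight}) has bounded second moment. By Eq.~(\ref{eq:density}), the
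complementary event has probability at most $C/H$ under the true dynamics. Using
also the exponential tail of $\tau/L^2$, we find
\begin{align}
\av{\rho_{st}}&\to f(x)=\av{\tfrac12(1-S)\,e^{-2xy-2x^2v}}_0,\label{eq:f}\\
\av\tau/L^2&\to g(x)=\av{T\,e^{-2xy-2x^2v}}_0,\label{eq:g}
\end{align}
and the limiting weight has mean one. Since this holds along every such
sequence, the convergence is locally uniform and the limits are continuous.

The bound $\av\cN_0\le CL^2$ holds from every initial state. By the Markov
property $v$ has an exponential tail, and hence so does $y$. We may thus
differentiate Eq.~(\ref{eq:f}) to get $f'(0)=\av{yS}_0$. By Eq.~(\ref{eq:Y}),
with $I_\infty=LS$,
\[
\av{YS}_0=L/2+O(\sqrt L)+2\sum\av{aS_A}_0\av{bS_B}_0 .
\]
Each $a$ has the form $(\sigma_{i+1}-\sigma_{i-1})/4\pm d_i/2$. The first term
drops out of $\av{aS_A}_0$ by translation invariance. The conditional mean of
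$S_A$ is the martingale $2M_A/L$, so $|\av{aS_A}_0|=\av{n_t}_0/L^2\le1/L$, and
likewise for $b$. The sum is therefore at most $\av\cN_0/L^2=O(1)$ in modulus,
and $f'(0)=1/2$.

The lower bound in Eq.~(\ref{eq:logistic}) follows from Eq.~(\ref{eq:bounds}).
For the upper bound take $K=2x/L\ge0$. Apply Eq.~(\ref{eq:pos}) to two copies of
$A$, with the vector $\sqrt{2K}\,a$ and the weight
$w=S_Aw_A\mathbf 1\{\cN_A\le HL^2\}$. By Eq.~(\ref{eq:Yt}),
\[
\av{w\tilde w\exp[K(\tilde Y+O_0-LS_A\tilde S_A/2)]}_0\ge0 .
\]
The convergence proof for (\ref{eq:vector}) applies to the two copies and
$\tilde Y$, with the same limit, because $\av\cC_0=o(L^2)$. Also $O_0/L\to0$,
and the cutoff bounds the second moment of the integrand. Letting $L\to\infty$
and then $H\to\infty$ along continuity points gives
$\av{Se^{-xS}e^{2xy-2x^2v}}_0\ge0$. This reads
$e^{-x}[1-f(-x)]\ge e^xf(-x)$, as required. \hfill$\square$

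\medskip
We turn to the relaxation time. Reference~\cite{SW} reported
$\av\tau\sim L^\alpha$ with $\alpha$ depending on $W_0$. Reference~\cite{YK}
proposed $\av\tau=L^zg((W_0-W_c)L^{1/\nu})$, together with $\av\tau\sim\xi^z$
for $W_0\ne W_c$. We find that the scaling form is correct, but that $\av\tau$
grows as $L^2$ for every $0<W_0<1$. Define
\begin{equation}
G(s)=\prod_{m=1,3,5,\dots}\bigl(1-e^{-\pi^2m^2s}\bigr).
\end{equation}

\noindent{\bf Theorem 2.} {\em
(a) At $W_0=1/2+x/L$, $\av\tau/L^2$ converges locally uniformly to a positive,
bounded, even, continuous function $g(x)$, with
\begin{equation}
g(0)=\int_0^\infty[1-G(s)^2]\,ds\approx0.1524 .
\end{equation}
(b) For fixed $W_0\in(0,1)$ other than $1/2$, we have
$P(\tau\le sL^2)\to G(2pqs)$ and
\begin{equation}\label{eq:off}
\frac{\av\tau}{L^2}\to\frac{\int_0^\infty[1-G(s)]\,ds}{2W_0(1-W_0)}
\approx\frac{0.1025}{2W_0(1-W_0)} .
\end{equation}}

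\noindent{\em Proof of (a).}
Everything except the value $g(0)$ follows from Eqs.~(\ref{eq:tail}) and
(\ref{eq:g}) and the symmetry. That value comes from the known Pfaffian
structure of unbiased annihilating walks~\cite{TZ,PTZ}. We include the short
calculation for completeness.

Consider one sublattice, with $m=L/2$ sites. Let $P_t(y)$ be the probability
that two particles $y$ sublattice spacings apart have met by time $t$.
Particles at $y_1<\dots<y_n$ have all died by time $t$ with probability
$\mathrm{Pf}[P_t(y_j-y_i)]_{i<j}$. Indeed, this expression has the right initial
value and one-step recursion. It loses two indices when two neighbors coincide,
and it is cyclically invariant because $P_t(m-y)=P_t(y)$.

Let $Q_t$ be the antisymmetric $m\times m$ matrix with entries $P_t(j-i)$ above
the diagonal. The initial set $\omega$ of particles is uniform among the even
subsets, and all principal Pfaffians of $Q_\infty$ equal one. The minor
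summation formula~\cite{Stembridge} gives
\[
\Bigl[\sum_\omega\mathrm{Pf}\,(Q_t)_\omega\Bigr]^2=\det(1-Q_tQ_\infty).
\]
On the plane waves with $k=(2j-1)\pi/m$, the eigenvalues of $Q_t$ are
$i\cot(k/2)[1-\cos^{2t}(k/2)]$. We normalize at $t=\infty$ and use the
independence of $A$ and $B$ to obtain
\begin{equation}\label{eq:exact}
P_0(\tau\le t)=\prod_{j=1}^{L/2}
\Bigl[1-\cos^{2t+2}\frac{(2j-1)\pi}{L}\Bigr].
\end{equation}
At $t=sL^2$ this tends to $G(s)^2$, one factor $G(s)$ for each sublattice.
\hfill$\square$

\medskip\noindent{\em Proof of (b).}
Fix $p<1/2$; constants may now depend on $p$. We show that the domains become
short and odd, and that their centers then move as annihilating Brownian
motions.

Put $t_0=L^{3/4}$, $t_1=L^{7/8}$, $r=L^{4/5}$, and $\kappa=\ln^2L$. By
Eqs.~(\ref{eq:arc}), (\ref{eq:tail}), (\ref{eq:density}) and a Chernoff bound,
the following hold with probability tending to one:
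\begin{itemize}
\item[(i)] $n_{t_0}\le L^{2/3}$ and $\tau\le L^3$;
\item[(ii)] at time $t_0$ every arc of $r$ bonds has at least $r/4$ inactive
bonds;
\item[(iii)] over any $u$ consecutive steps in $[t_0,L^3]$, the attempted
outward displacement of any particle is at most $\kappa-\epsilon u/2$.
\end{itemize}
Regard a merger as ending the old domains and starting a new one. At most
$L^{2/3}$ domains then ever exist from time $t_0$ on. Call a domain
{\em settled} once its two ends have bounced off each other after $t_0$. By
(iii) and Eq.~(\ref{eq:l}), its length stays at most $2\kappa+1$ from then on.
The actual displacements of the ends of an unsettled domain obey (iii).

So a domain never covers more than $2\kappa+1$ bonds that it did not cover at
its birth (or at $t_0$). At any later time, at most $(2\kappa+1)L^{2/3}<r/4$ of
the bonds inactive at $t_0$ are therefore active. By (ii), every domain stays
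shorter than $r$.

Let $U(u)$ be the time spent unsettled after time $u\ge t_0$, summed over
domains. By (iii), $\epsilon$ times the contribution of one domain is at most
its initial length minus its final length plus $C\kappa$. The lengths telescope
at mergers, so
\[
\epsilon U(u)\le N_u+C\kappa L^{2/3}.
\]
The right side also bounds $N_t$ for $t\ge u$. Since $U(t_0)\le CL$, there is a
time $u\in[t_0,t_1]$ with at most $CL^{1/8}$ unsettled domains. At that time
$N_u\le CL^{1/8}r+C\kappa L^{2/3}$. Hence
\begin{equation}\label{eq:small}
U(t_1)+\max_{t\ge t_1}N_t=O(L^{37/40}).
\end{equation}

Next we count bounces between different domains after $t_1$. At most $2U(t_1)$
of them involve an unsettled domain. Each of the others occurs in a quartet of
size at most $4\kappa+4$. Let $\Gamma_t$ count such quartets at time $t$; at
least a third of them can be chosen disjoint. Lemma 1 and Jensen's inequality
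give $c\av{\Gamma_t}\le\av{n_t-n_{t+C\kappa^2}}$, so
\[
\sum_{t\ge t_1}\av{\Gamma_t}\le C\kappa^2\av{n_{t_1}}\le C\kappa^2L^{9/16}.
\]
With high probability there are thus $O(L^{37/40})$ such bounces in all.

The ends of a domain of even length cannot bounce off each other. By (iii), a
settled even domain must therefore end, or bounce with another domain, within
$C\kappa$ steps. It follows that the time spent at even length after $t_1$,
summed over domains, is $O(\kappa L^{37/40})=o(L)$.

This controls the magnetization $M=M_A+M_B$. Its conditional drift is $\epsilon$
times the sum of $\sigma_i$ over the particles. The two ends of an odd domain
cancel in this sum, so the total drift after $t_1$ is $o(L)$. By finite
dependence, $\av{M(t_1)^2}\le CLt_1=o(L^2)$. By Eq.~(\ref{eq:density}), the
martingale part up to time $\delta L^2$ has variance at most
$C\sqrt\delta\,L^2$. Together with $|M|\le L$ and Eq.~(\ref{eq:harris}), this
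gives
\begin{equation}\label{eq:weak}
\limsup_{L\to\infty}\Bigl\langle\Bigl[\frac1L\sum_i\varphi(i/L)\,
\sigma_i(\delta L^2)\Bigr]^2\Bigr\rangle\le C\sqrt\delta
\end{equation}
for every test function with $|\varphi|\le1$.

Now fix $\delta>0$. The number of domains at time $\delta L^2$ is tight, and by
Eq.~(\ref{eq:small}) they shrink to points on the scale $L$. The center of a
domain moves by the average of its two attempted steps, which is $\pm1$ with
probability $pq$ each and zero otherwise. A bounce of its own ends does not
alter this, and the other bounces shift it by $o(L)$ in total. Along a
subsequence, the rescaled centers therefore converge to finitely many paths.
Between birth and death these are independent Brownian motions with variance
$2pq$ per unit time, and a path is born only where others end.

The paths cannot cross, whereas independent Brownian motions cross immediately
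after meeting. So at most one path leaves any space-time point. The spin changes
sign across odd domains only, and a path of positive duration is odd at all but
$o(L)$ steps. So the numbers of paths entering and leaving a point have the same
parity. The limit is thus a system of annihilating Brownian motions, started
from the jumps of the limiting spin profile $\psi_\delta$. Its extinction time
is the limit of $\max(\tau/L^2-\delta,0)$.

It remains to let $\delta\to0$. We do this through the spin profile, as in
Ref.~\cite{HOV}. By voter duality, standard annihilating Brownian motions
started from the jumps of a profile $\psi$ are extinct by time $s$ with
probability
\begin{equation}\label{eq:dual}
\sum_\pm\Bigl\langle\prod_{\zeta\in\mathcal Z_s}
\frac{1\pm\psi(\zeta)}2\Bigr\rangle .
\end{equation}
Here $\mathcal Z_s$ is the set of positions at time $s$ of coalescing Brownian
motions started from the whole unit circle, which is almost surely
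finite~\cite{DEFKZ}. Its points have a joint density, because they are the
positions of Brownian paths from rational starting points that have not
coalesced. Expression (\ref{eq:dual}) is therefore continuous under weak
convergence of profiles with $|\psi|\le1$.

By Eq.~(\ref{eq:weak}), $\psi_\delta\to0$ weakly in probability as $\delta\to0$.
So the limit law of $2pq\,\tau/L^2$ is (\ref{eq:dual}) at $\psi=0$. The same
reasoning applies to a single sublattice at the critical point, where
Eq.~(\ref{eq:exact}) identifies this law as $G$. The mean converges by
Eq.~(\ref{eq:tail}). \hfill$\square$

\medskip
In summary, we have proved that the synchronously updated Ising ring has a
transition at $W_c=1/2$ with $\beta=0$, $\nu=1$, and $z=2$. In the thermodynamic
limit the order parameter jumps from $0$ to $1$, as stated in Ref.~\cite{SW},
while the length that governs the jump diverges, as stated in Ref.~\cite{YK}.
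The relaxation time is of order $L^2$ in both phases, because odd domains
survive as diffusing bound pairs. Its amplitude (\ref{eq:off}) tends to about
$0.205$ as $W_0\to1/2$, which differs from $g(0)$, so the limits $L\to\infty$
and $W_0\to W_c$ do not commute. We expect $g(x)$ to approach that amplitude as
$|x|\to\infty$ but have not proved it, and we have no closed form for $f$ or $g$
beyond Eqs.~(\ref{eq:f}) and (\ref{eq:g}).

\end{document}
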